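\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}

\title{The product formula for dynamical degrees without semi-conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Nguy\^en expressed the dynamical degrees of a meromorphic map
$f$ preserving a fibration $\pi$ in terms of degrees on the base and on
the fibers. We show that their formula holds for every meromorphic
fibration of a compact K\"ahler manifold, invariant or not. We
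determine how the multipliers of $f$ are shared between the base and
the fibers, and we bound the degrees of $\pi\circ f^n$ from above with
an optimal polynomial factor. The formula is also proved for
non-autonomous and random compositions.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} Primary 37F80, Secondary 32H50, 32Q15, 37H15.

\section{Introduction}

Throughout the paper, $f$ is a dominant meromorphic self-map of a
compact K\"ahler manifold $(X,\omega_X)$ of dimension $k\geq1$, and
$\pi$ is a dominant meromorphic map from $X$ to a compact K\"ahler
manifold $(Y,\omega_Y)$ of dimension $l$. Manifolds are connected, and
their reference K\"ahler forms are scaled so that the top power has
integral $1$. For a meromorphic map $h:Z'\to Z$ between such
manifolds, put
$$\lambda_p(h):=\int_{Z'}h^*\omega_Z^p\wedge\omega_{Z'}^{\dim Z'-p}.$$
The {\it dynamical degrees} $d_p(f):=\lim\lambda_p(f^n)^{1/n}$ exist by
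Dinh--Sibony \cite{DS}, and they are log-concave in $p$. So the ratios
$\mu_p:=d_p(f)/d_{p-1}(f)$ satisfy $\mu_1\geq\cdots\geq\mu_k$. We call
them the {\it multipliers} of $f$, see Xie \cite{Xie}.

Suppose that $\pi\circ f=g\circ\pi$ for a meromorphic self-map $g$ of
$Y$. For projective manifolds, Dinh and Nguy\^en \cite{DN} introduced
relative dynamical degrees $d_q(f|\pi)$ and proved that
$$d_p(f)=\max_j\, d_j(g)\,d_{p-j}(f|\pi).$$
This was extended to K\"ahler manifolds by Dinh--Nguy\^en--Truong
\cite{DNT}, to arbitrary characteristic by Truong \cite{Truong} and
Dang \cite{Dang}, and to twisted rational maps by Abboud--Xie
\cite{AX}. All these results assume a semi-conjugacy. This is a strong
restriction, since many maps preserve no non-trivial fibration. Our
purpose is to remove it.

When $g$ does not exist, we can still consider the map $\pi\circ f^n$.
Its generic fiber $L_n$ is sent by $f^n$ to a generic fiber of $\pi$.
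For $0\leq q\leq k-l$, define
\begin{equation}\label{eq_rel}
\lambda_q(f^n|\pi):=
\frac{\int_{L_n}(f^n)^*\omega_X^q\wedge\omega_X^{k-l-q}}
{\int_{L_n}\omega_X^{k-l}}.
\end{equation}
If $g$ exists, then $\lambda_j(\pi\circ f^n)$ is comparable to
$\lambda_j(g^n)$, and \eqref{eq_rel} is the relative degree of
\cite{DN} up to a constant factor, see Lemma \ref{lemma_semi}. The
following theorem therefore contains the main results of \cite{DN,DNT}.

\begin{theorem}\label{th_main}
Let $f:X\to X$ and $\pi:X\to Y$ be arbitrary dominant meromorphic maps
between compact K\"ahler manifolds, with $\dim X=k$ and $\dim Y=l$.
Then the limits
$$d_j(f,\pi):=\lim_{n\to\infty}\lambda_j(\pi\circ f^n)^{1/n}
\quad\mbox{and}\quad
d_q(f|\pi):=\lim_{n\to\infty}\lambda_q(f^n|\pi)^{1/n}$$
exist for $0\leq j\leq l$ and $0\leq q\leq k-l$. They form two positive
log-concave sequences, and for $0\leq p\leq k$
$$d_p(f)=\max_{\max\{0,p-k+l\}\leq j\leq\min\{p,l\}}
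d_j(f,\pi)\,d_{p-j}(f|\pi).$$
\end{theorem}

Without $g$, the usual sub-multiplicativity argument is not available,
and the existence of the limits is a substantial part of the statement.

Call $d_j(f,\pi)/d_{j-1}(f,\pi)$ the {\it base multipliers} and
$d_q(f|\pi)/d_{q-1}(f|\pi)$ the {\it fiber multipliers}. The theorem
says that these two families form a partition of $\mu_1,\ldots,\mu_k$,
counted with multiplicity. In particular, $d_j(f,\pi)$ takes at most
$\binom kj$ values when $Y$ and $\pi$ vary. Moreover, if consecutive
dynamical degrees of $f$ are distinct, the same holds for both new
sequences, which extends \cite[Corollary 1.3]{DN}. The proof also shows
that all dynamical degrees can be read from any system of coordinates,
as if $f$ were triangular.

\begin{corollary}\label{cor_flag}
Let $\varphi_1,\ldots,\varphi_k$ be algebraically independent
meromorphic functions on $X$. Let $N_j(n)$ be the integral of
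$\omega_X^{k-j}$ on a generic fiber of
$(\varphi_1,\ldots,\varphi_j)\circ f^n$, with $N_0(n):=1$. Then the $k$
sequences $[N_j(n)/N_{j-1}(n)]^{1/n}$ converge, and their limits are a
permutation of $\mu_1,\ldots,\mu_k$.
\end{corollary}

We next identify the partition. For positive sequences, we write
$a_n\lesssim b_n$ when $a_n/b_n$ is bounded above, and $a_n\asymp b_n$
when also $b_n\lesssim a_n$.

\begin{theorem}\label{th_break}
Let $f,\pi$ be as in Theorem \ref{th_main}. Assume that $0<p<k$ and
$\mu_p>\mu_{p+1}$, and let $j_p$ be the number of base multipliers
which are at least $\mu_p$. Put
$S_n:=\lambda_p(f^n)^{-1}(f^n)_*\omega_X^{k-p}$. Then for
$0\leq j\leq\min\{p,l\}$, the mass of $S_n\wedge\pi^*\omega_Y^j$
converges, and its limit is positive if and only if $j\leq j_p$.
Moreover,
$$\lambda_p(f^n)\asymp
\lambda_{j_p}(\pi\circ f^n)\,\lambda_{p-j_p}(f^n|\pi).$$
\end{theorem}

The masses are computed on a dense Zariski open set where the forms are
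smooth. If $\pi$ is holomorphic and $S$ is any limit value of $(S_n)$,
then $j_p$ is the rank of $\pi$ along $S$, that is, the largest $j$
with $S\wedge\pi^*\omega_Y^j\neq0$.

For a subfamily $I$ of the multipliers, define
$$\kappa(I):=2\sum_\mu i_\mu(e_\mu-i_\mu).$$
The sum runs over the distinct multipliers, $e_\mu$ is the multiplicity
of $\mu$ for $f$, and $i_\mu$ is its multiplicity in $I$.

\begin{theorem}\label{th_poly}
Let $f,\pi$ be as in Theorem \ref{th_main}. Let $I$ be the family of
the $j$ largest base multipliers, and $J$ that of the $q$ largest fiber
multipliers. Then for $n\geq1$
$$n^{-\kappa(I)}\lesssim\frac{\lambda_j(\pi\circ f^n)}{d_j(f,\pi)^n}
\lesssim n^{\kappa(I)}
\quad\mbox{and}\quad
n^{-\kappa(J)}\lesssim\frac{\lambda_q(f^n|\pi)}{d_q(f|\pi)^n}
\lesssim n^{\kappa(J)}.$$
\end{theorem}

So all these degrees are purely exponential when the $\mu_i$ are
distinct. The upper bound for $\lambda_j(\pi\circ f^n)$ is attained for
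every choice of the $e_\mu$ and $i_\mu$, see Example \ref{ex_sharp}. We
do not know whether the corresponding lower bound can be replaced with
a constant. When $\pi$ is the identity, the upper bound is a theorem of
Hu \cite{Hu}. We use his result for Theorem \ref{th_poly} and for the
last assertion of Theorem \ref{th_break}, and nowhere else.

Finally, it is not necessary to iterate a single map. The definition
\eqref{eq_rel} makes sense for any dominant map from a $k$-dimensional
manifold to $X$, see Section \ref{section_degree}.

\begin{theorem}\label{th_seq}
Let $X_0=X,X_1,X_2,\ldots$ be compact K\"ahler manifolds of dimension
$k$, and $f_n:X_n\to X_{n-1}$ dominant meromorphic maps with
$\log\lambda_1(f_n)=o(n)$. Put $F_n:=f_1\circ\cdots\circ f_n$. For any
dominant meromorphic map $\pi:X\to Y$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] Each $\lambda_p(F_n)^{1/n}$ has a limit $d_p\in(0,\infty)$.
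\item[\rm(b)] Each $\lambda_j(\pi\circ F_n)^{1/n}$ has a limit
$d'_j\in(0,\infty)$, and each $\lambda_q(F_n|\pi)^{1/n}$ has a limit
$d''_q\in(0,\infty)$.
\end{enumerate}
In that case, the three sequences of limits are log-concave and
$d_p=\max_j d'_jd''_{p-j}$.
\end{theorem}

The hypothesis $o(n)$ cannot be weakened to $\epsilon n+O(1)$ for any
$\epsilon>0$, see Example \ref{ex_temper}. Dynamical degrees of random
compositions were studied by Hindes \cite{Hindes} on projective spaces.
We obtain a product formula for them.

\begin{corollary}\label{cor_random}
Let $(f_n)$ be an ergodic stationary sequence with values in a
countable set of dominant meromorphic self-maps of $X$. Assume that
$\log\lambda_1(f_1)$ is integrable. Then almost surely, properties
{\rm(a)}, {\rm(b)} and the product formula hold for all $\pi$
simultaneously. If $\pi\circ f_n=g_n\circ\pi$ for all $n$, then
$d'_j=\lim\lambda_j(g_1\circ\cdots\circ g_n)^{1/n}$.
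\end{corollary}

Our main tool is the Ptolemy inequality for intersection numbers, which
Hu--Jiang \cite{HJ} and Hu \cite{Hu} applied to the growth of
$\lambda_p(f^n)$. We use it to show that intersecting with a positive
closed $(1,1)$-form deletes exactly one multiplier. The argument is
modelled on Raghunathan's proof of the Oseledets theorem \cite{Ra}, and
Theorem \ref{th_seq} is an analogue of Lyapunov's regularity criterion
for triangular linear systems. A related phenomenon was found by
Matsuzawa \cite{Ma}, who proved that the height growth rate of a generic
orbit is a multiplier.

\section{Intersection numbers}\label{section_inter}

This section isolates the properties of intersection numbers that we
need. No map is iterated here.

Let $Z$ be a compact K\"ahler manifold of dimension $k$. A form on $Z$
is {\it admissible} if it is the pull-back of a smooth closed
semi-positive $(1,1)$-form by a meromorphic map to a compact K\"ahler
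manifold. Products of admissible forms are integrated on a dense
Zariski open set where they are smooth. By Hironaka's theorem, finitely
many of them become smooth on a K\"ahler modification of $Z$, where
these integrals are cup-products.

A {\it system of dimension $k$} is a set $\Sc$ of letters with a
symmetric function $\Sc^k\to[0,\infty)$, written $(a_1\cdots a_k)$,
such that
\begin{equation}\label{eq_ptolemy}
\sqrt{(ab\Gamma)(cd\Gamma)}\leq
\sqrt{(ac\Gamma)(bd\Gamma)}+\sqrt{(ad\Gamma)(bc\Gamma)}
\end{equation}
for all $a,b,c,d\in\Sc$ and every word $\Gamma$ of $k-2$ letters. The
condition is empty for $k\leq1$. Taking $d=c$ gives
\begin{equation}\label{eq_rhombus}
(ab\Gamma)(cc\Gamma)\leq4\,(ac\Gamma)(bc\Gamma).
\end{equation}
For $\alpha\in\Sc$, the function $\Gamma\mapsto(\alpha\Gamma)$ defines
a system of dimension $k-1$ on the same letters. We denote it by
$\Sc|\alpha$.

The next two lemmas are known. For the first, see \cite{HJ,Hu}. The
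second is a reverse Khovanskii--Teissier inequality \cite{LX,Dang} with
a non-optimal constant, proved as in \cite{HS}. We recall the short
arguments.

\begin{lemma}\label{lemma_ptolemy}
The admissible forms on $Z$, with
$(a_1\cdots a_k):=\int a_1\wedge\cdots\wedge a_k$, form a system of
dimension $k$.
\end{lemma}
\proof
We may assume that all the forms involved are smooth. If $\Gamma$
consists of K\"ahler forms, the quadratic form $u\mapsto(uu\Gamma)$ on
$H^{1,1}(Z,\R)$ has exactly one positive eigenvalue, by the mixed Hodge
index theorem \cite{Gromov,DN0}. By continuity, it has at most one in
general. So the Gram matrix of $a,b,c,d$ has at most one positive
eigenvalue. The same holds for the matrix $M$ obtained by replacing its
non-negative diagonal entries with $0$. Since $M$ is not negative
definite, $\det M\leq0$. If $x,y,z$ are the three square roots in
\eqref{eq_ptolemy}, then
$$-\det M=(x+y+z)(-x+y+z)(x-y+z)(x+y-z).$$
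This product would be negative if $x>y+z$.
\endproof

\begin{lemma}\label{lemma_rkt}
Let $a,b\in\Sc$ and let $\Gamma$ be a word of $k-q$ letters. Assume
either that $\Sc$ is the system of admissible forms, or that all
products $(b^ia^t\Gamma')$, with $i\leq q$ and $\Gamma'$ a subword of
$\Gamma$, are positive. Then
$$(b^q\Gamma)(a^k)\leq4^{q(k-q)}(a^q\Gamma)(b^qa^{k-q}).$$
\end{lemma}
\proof
The first case reduces to the second by adding a small K\"ahler form to
each letter on a modification. In the second case, \eqref{eq_rhombus}
gives $(bx\Delta)/(ax\Delta)\leq4(ba\Delta)/(aa\Delta)$. Replacing the
letters of $\Gamma$ with $a$ one at a time, we get
$$\frac{(b^{i+1}a^{q-i-1}\Gamma)}{(b^ia^{q-i}\Gamma)}
\leq4^{k-q}\,\frac{(b^{i+1}a^{k-i-1})}{(b^ia^{k-i})}.$$
It remains to multiply these inequalities for $0\leq i<q$.
\endproof

A sequence $(w_n)_{n\geq0}$ in $\Sc$ is {\it tempered} if $(w_0^k)>0$
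and there are numbers $K_n\geq1$ with $\log K_n=o(n)$ such that
$$K_n^{-1}(w_n\Gamma)\leq(w_{n+1}\Gamma)\leq K_n(w_n\Gamma)$$
for every word $\Gamma$ of $k-1$ letters. All products of the $w_n$ are
then positive. Put
$$D_p(n):=(w_0^{k-p}w_n^p),\qquad \sigma_p:=D_p/D_{p-1},\qquad
\rho_p:=\sigma_{p+1}/\sigma_p.$$
We say that a positive sequence has {\it rate} $t\in\R$ if it is equal
to $e^{tn+o(n)}$. A tempered sequence is {\it regular} if every $D_p$
has a rate. Its {\it exponents} $\chi_1,\ldots,\chi_k$ are then the
rates of $\sigma_1,\ldots,\sigma_k$. By \eqref{eq_rhombus} we have
$\rho_p\leq4$, so $\chi_1\geq\cdots\geq\chi_k$. An index $0<p<k$ is a
{\it break} if $\chi_p>\chi_{p+1}$.

For the rest of the section, fix a tempered sequence $(w_n)$ and a
letter $\alpha$ with $(\alpha w_0^{k-1})>0$. Then $(w_n)$ is also
tempered in $\Sc|\alpha$. For $0\leq p\leq k-1$, put
$$E_p(n):=(\alpha w_0^{k-1-p}w_n^p)\quad\mbox{and}\quad x_p:=E_p/D_p.$$
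These numbers are positive, and $x_0$ does not depend on $n$.

\begin{lemma}\label{lemma_key}
For $1\leq p\leq k-1$, we have
\begin{equation}\label{eq_inter}
\tfrac14\,\rho_p\,x_{p-1}\leq x_p\leq4\,x_{p-1}
\end{equation}
and
\begin{equation}\label{eq_step}
\Big|\sqrt{x_p(n+1)}-\sqrt{x_p(n)}\Big|\leq
e^{o(n)}\sqrt{\rho_p(n)\,x_{p-1}(n)}.
\end{equation}
\end{lemma}
\proof
Apply \eqref{eq_rhombus} to the letters $\alpha,w_0,w_n$ and the word
$w_0^{k-1-p}w_n^{p-1}$. The choices $c=w_0$ and $c=w_n$ give
$$E_pD_{p-1}\leq4E_{p-1}D_p\quad\mbox{and}\quad
E_{p-1}D_{p+1}\leq4E_pD_p.$$
Since $\rho_px_{p-1}=E_{p-1}D_{p+1}/D_p^2$, this is \eqref{eq_inter}.

To pass from $n$ to $n+1$, we change one letter at a time. Put
$$y_i:=\frac{(\alpha\,w_0^{k-1-p}w_n^{p-i}w_{n+1}^i)}
{(w_0^{k-p}w_n^{p-i}w_{n+1}^i)},$$
so that $y_0=x_p(n)$ and $y_p=x_p(n+1)$. Fix $0\leq i<p$ and let
$\Gamma:=w_0^{k-1-p}w_n^{p-1-i}w_{n+1}^i$. Two applications of
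\eqref{eq_ptolemy} give
$$\Big|\sqrt{(\alpha w_{n+1}\Gamma)(w_0w_n\Gamma)}-
\sqrt{(\alpha w_n\Gamma)(w_0w_{n+1}\Gamma)}\Big|
\leq\sqrt{(\alpha w_0\Gamma)(w_nw_{n+1}\Gamma)}.$$
Hence
$$\big|\sqrt{y_{i+1}}-\sqrt{y_i}\big|^2\leq
\frac{(\alpha w_0\Gamma)(w_nw_{n+1}\Gamma)}
{(w_0w_n\Gamma)(w_0w_{n+1}\Gamma)}
\leq K_n^{4k}\,\frac{E_{p-1}(n)D_{p+1}(n)}{D_p(n)^2},$$
where each $w_{n+1}$ was replaced with $w_n$ in the last step. Taking
square roots and summing over $i$ yields \eqref{eq_step}.
\endproof

The following proposition is the heart of the paper.

\begin{proposition}\label{prop_delete}
Assume that $(w_n)$ is regular in $\Sc$. Then it is regular in
$\Sc|\alpha$, and its exponents there are obtained by deleting one term
$\chi_i$ from $\chi_1,\ldots,\chi_k$. Moreover, let $p$ be a break. If
$\chi_i<\chi_p$, then $x_p$ converges to a positive limit. If
$\chi_i\geq\chi_p$, then $x_p/x_{p-1}\to0$.
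\end{proposition}
\proof
Put $\gamma_p:=\chi_p-\chi_{p+1}\geq0$, so that $\rho_p$ has rate
$-\gamma_p$. We show by induction that $x_p$ has a rate $-a_p\leq0$,
with $a_0=0$, and that for $p\geq1$
\begin{equation}\label{eq_alt}
\mbox{either}\quad a_p=a_{p-1}+\gamma_p,\quad\mbox{or}\quad
a_p=a_{p-1}=0\ \mbox{ and $x_p$ has a positive limit.}
\end{equation}
If $\gamma_p=0$, the first alternative follows from \eqref{eq_inter}.
Assume that $\gamma_p>0$. The right hand side of \eqref{eq_step} then
decays exponentially. So $\sqrt{x_p}$ has a limit $\ell$, and
$$\big|\sqrt{x_p(n)}-\ell\big|\leq e^{-(a_{p-1}+\gamma_p)n/2+o(n)}.$$
If $\ell=0$, this upper bound matches the lower bound in
\eqref{eq_inter}, and we get the first alternative. If $\ell>0$, then
$a_p=0$, and $x_{p-1}\geq x_p/4$ forces $a_{p-1}=0$. This proves
\eqref{eq_alt}.

The sequence $a_0,\ldots,a_{k-1}$ is non-decreasing. Let $i-1$ be the
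last index where it vanishes. For $p\geq i$, only the first alternative
is possible, so $a_p=\gamma_i+\cdots+\gamma_p=\chi_i-\chi_{p+1}$.
Therefore $E_p=x_pD_p$ has rate
$$\chi_1+\cdots+\chi_p\quad\mbox{if }p<i,\qquad
\chi_1+\cdots+\chi_{p+1}-\chi_i\quad\mbox{if }p\geq i.$$
This is the first assertion.

Let $p$ be a break. If $\chi_i<\chi_p$, then $p<i$ and $a_p=0$, which
excludes the first alternative. Otherwise $p\geq i$, and $x_p/x_{p-1}$
has rate $-\gamma_p<0$.
\endproof

The same two estimates give a converse.

\begin{proposition}\label{prop_converse}
If $(w_n)$ is regular in $\Sc|\alpha$ and $D_k$ has a rate, then
$(w_n)$ is regular in $\Sc$.
\end{proposition}
\proof
We use a descending induction. Let $1\leq p\leq k-1$ and assume that
$D_{p+1}$ has a rate. Then
$$u:=\rho_px_{p-1}/x_p^2=E_{p-1}D_{p+1}/E_p^2$$
has a rate $t$. Put $z:=1/x_p$. By \eqref{eq_inter}, we have
$z\geq u/4$ and $z\geq4^{-p}/x_0$. Since the sequence is tempered,
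$x_p(n+1)=e^{o(n)}x_p(n)$. Dividing \eqref{eq_step} by
$\sqrt{x_p(n)x_p(n+1)}$, we obtain
$$\big|\sqrt{z(n+1)}-\sqrt{z(n)}\big|\leq e^{o(n)}\sqrt{u(n)}.$$
A summation gives $z(n)\leq e^{\max\{t,0\}n+o(n)}$. So $z$ has rate
$\max\{t,0\}$, and $D_p=zE_p$ has a rate.
\endproof

To obtain bounded error terms, we need one more notion. For
$0\leq p\leq k$, put
$$G_p(n):=\limsup_{R\to\infty}
\frac{(w_n^{k-p}w_R^p)}{(w_0^{k-p}w_R^p)}.$$
Lemma \ref{lemma_rkt}, with $a=w_n$, $b=w_0$ and $\Gamma=w_R^p$, gives
\begin{equation}\label{eq_G}
D_k/D_p\lesssim G_p.
\end{equation}
A regular sequence is {\it split} if $G_p\lesssim D_k/D_p$ for every
break $p$. We write $\sigma'_p$ and $G'_p$ for the quantities
$\sigma_p$ and $G_p$ computed in $\Sc|\alpha$.

\begin{proposition}\label{prop_split}
Assume that $(w_n)$ is split in $\Sc$. Then it is split in
$\Sc|\alpha$. Let $\chi_{r+1}=\cdots=\chi_s$ be all the exponents equal
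to the deleted one. For $1\leq t\leq k-1$, we have
$$\sigma'_t\asymp\sigma_t\ \mbox{ if }t\leq r,\qquad
\sigma_{t+1}\lesssim\sigma'_t\lesssim\sigma_t\ \mbox{ if }r<t<s,\qquad
\sigma'_t\asymp\sigma_{t+1}\ \mbox{ if }t\geq s.$$
\end{proposition}
\proof
Since $x_t/x_{t-1}=\sigma'_t/\sigma_t$, we can rewrite \eqref{eq_inter}
as
\begin{equation}\label{eq_lace}
\sigma_{t+1}/4\leq\sigma'_t\leq4\sigma_t\quad\mbox{for all }t.
\end{equation}

Consider first a break $p\leq r$. By Proposition \ref{prop_delete},
$E_p\asymp D_p$. Together with \eqref{eq_lace}, this gives
$\sigma'_t\asymp\sigma_t$ for $t\leq p$. Lemma \ref{lemma_rkt} with
$q=1$ shows that
$$\frac{(\alpha w_n^{k-1-p}w_R^p)}{(w_n^{k-p}w_R^p)}
\leq4^{k-1}\,\frac{E_{k-1}(n)}{D_k(n)}.$$
Using $E_p(R)\asymp D_p(R)$, we deduce that
\begin{equation}\label{eq_split1}
G'_p\lesssim G_pE_{k-1}/D_k\lesssim E_{k-1}/D_p\asymp E_{k-1}/E_p.
\end{equation}

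Consider now a break $p\geq s$. Fix $n$ and $0\leq t<k-p$, and put
$\Gamma:=w_0^{k-p-1-t}w_n^tw_R^{p-1}$. By \eqref{eq_ptolemy},
$$\left|\sqrt{\frac{(\alpha w_n\Gamma)(w_0w_R\Gamma)}
{(\alpha w_0\Gamma)(w_nw_R\Gamma)}}-1\right|^2
\leq\frac{(w_0w_n\Gamma)(\alpha w_R\Gamma)}
{(\alpha w_0\Gamma)(w_nw_R\Gamma)}
\leq C_n\,\frac{x_p(R)}{x_{p-1}(R)}.$$
In the last step each $w_n$ was replaced with $w_0$, so $C_n$ does not
depend on $R$. By Proposition \ref{prop_delete}, the right hand side
tends to $0$ as $R\to\infty$. Thus the two ratios
$(\alpha w_n\Gamma)/(\alpha w_0\Gamma)$ and
$(w_nw_R\Gamma)/(w_0w_R\Gamma)$ are equivalent as $R\to\infty$. Their
products over $t$ telescope, and we get $G'_{p-1}=G_p$. Now
\eqref{eq_lace}, and \eqref{eq_G} applied in $\Sc|\alpha$, give
\begin{equation}\label{eq_split2}
\sigma_{p+1}\cdots\sigma_k\lesssim\sigma'_p\cdots\sigma'_{k-1}
=\frac{E_{k-1}}{E_{p-1}}\lesssim G'_{p-1}=G_p
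\lesssim\sigma_{p+1}\cdots\sigma_k.
\end{equation}
All these terms are therefore comparable. By \eqref{eq_lace} again,
$\sigma'_t\asymp\sigma_{t+1}$ for $t\geq p$.

The estimates in the statement follow by taking $p=r$ when $r>0$, and
$p=s$ when $s<k$. Every break in $\Sc|\alpha$ is either a break
$p\leq r$ in $\Sc$, or is $p-1$ for a break $p\geq s$ in $\Sc$. So
\eqref{eq_split1} and \eqref{eq_split2} show that the sequence is split
in $\Sc|\alpha$.
\endproof

\section{Dynamical degrees}\label{section_degree}

Let $F:X'\to X$ be a dominant meromorphic map between compact K\"ahler
manifolds of dimension $k$. With our normalization, $\lambda_0(F)=1$
and $\lambda_k(F)$ is the topological degree of $F$. The sequence
$\lambda_p(F)$ is log-concave \cite{Gromov}, hence
\begin{equation}\label{eq_KT}
1\leq\lambda_p(F)\leq\lambda_1(F)^p.
\end{equation}
If $H:X''\to X'$ is another such map, apply Lemma \ref{lemma_rkt} to
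$a=H^*\omega_{X'}$, $b=(F\circ H)^*\omega_X$ and
$\Gamma=\omega_{X''}^{k-p}$. We recover the well-known inequality
\begin{equation}\label{eq_sub}
\lambda_p(F\circ H)\leq4^{p(k-p)}\lambda_p(F)\lambda_p(H).
\end{equation}

Let $\alpha_1,\ldots,\alpha_l$ be admissible forms on $X$ such that
$$c_j:=\int_X\alpha_1\wedge\cdots\wedge\alpha_j\wedge\omega_X^{k-j}>0
\quad\mbox{for }0\leq j\leq l.$$
For $0\leq q\leq k-j$, define
$$\Lambda_{j,q}(F):=\int_{X'}
F^*(\alpha_1\wedge\cdots\wedge\alpha_j\wedge\omega_X^q)
\wedge\omega_{X'}^{k-j-q}.$$
We have $\Lambda_{0,q}(F)=\lambda_q(F)$ and
$\Lambda_{j,k-j}(F)=c_j\lambda_k(F)$.

Unless otherwise stated, we take $\alpha_i:=\pi^*\omega_Y$ for all $i$.
Then $\Lambda_{j,0}(F)=\lambda_j(\pi\circ F)$, and we set
$$\lambda_q(F|\pi):=\Lambda_{l,q}(F)/\Lambda_{l,0}(F).$$
This agrees with \eqref{eq_rel}. Indeed, pass to a modification of $X'$
on which $F$ and $\pi\circ F$ are holomorphic. The closed form
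$F^*\omega_X^q\wedge\omega_{X'}^{k-l-q}$ has the same integral on all
generic fibers of $\pi\circ F$. By Fubini's theorem, this integral is
$\Lambda_{l,q}(F)$.

\begin{lemma}\label{lemma_semi}
Let $F:X\to X$ and $G:Y\to Y$ be dominant meromorphic maps with
$\pi\circ F=G\circ\pi$. There is $A>0$, independent of $F$ and $G$,
such that
$$A^{-1}\lambda_j(G)\leq\lambda_j(\pi\circ F)\leq A\lambda_j(G).$$
Moreover, $c_l\lambda_q(F|\pi)=\int_XF^*\omega_X^q\wedge
\pi^*\omega_Y^l\wedge\omega_X^{k-l-q}$, which is the relative degree
used in \cite{DN}.
\end{lemma}
\proof
We use \cite[Lemma 2.2]{DN}. It states that if $T,S$ are positive
closed currents on a compact K\"ahler manifold and $T$ is smooth on a
dense Zariski open set $U$, then the mass of $T\wedge S$ on $U$ is at
most a constant times $\|T\|\|S\|$. Taking $T=G^*\omega_Y^j$ and
$S=\pi_*\omega_X^{k-j}$ on $Y$ gives the upper bound.

By Lemma \ref{lemma_rkt} with $q=1$, replacing a factor $\omega_X$ with
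$\pi^*\omega_Y$ multiplies an intersection number by at most a
constant. So a constant multiple of $\lambda_j(\pi\circ F)$ dominates
$$\int_X\pi^*\big(G^*\omega_Y^j\wedge\omega_Y^{l-j}\big)
\wedge\omega_X^{k-l}=c_l\lambda_j(G).$$

Finally, let $I_q$ be the integral of
$F^*\omega_X^q\wedge\omega_X^{k-l-q}$ on a generic fiber of $\pi$. By
Fubini's theorem, $I_q$ is the integral in the statement, and
$\Lambda_{l,q}(F)=\lambda_l(G)I_q$. Since $I_0=c_l$, the last assertion
follows.
\endproof

Let now $f_n$ and $F_n$ be as in Theorem \ref{th_seq}, and let the
$\alpha_i$ be general. We define a system $\Sc_0$ with letters
$\alpha_1,\ldots,\alpha_l,w_0,w_1,\ldots$ as follows. Given a word of
$k$ letters, choose $R$ at least equal to the indices of its letters
$w_n$. On $X_R$, represent
$$w_n\ \mbox{ by }\ (f_{n+1}\circ\cdots\circ f_R)^*\omega_{X_n}
\qquad\mbox{and}\qquad\alpha_i\ \mbox{ by }\ F_R^*\alpha_i.$$
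The value of the word is the integral of the product of these forms,
divided by $\lambda_k(F_R)$. It does not depend on $R$, by the change
of variables formula. Lemma \ref{lemma_ptolemy} shows that $\Sc_0$ is a
system. Put $\Sc_j:=\Sc_{j-1}|\alpha_j$, which has dimension $k-j$.

\begin{lemma}\label{lemma_system}
The sequence $(w_n)$ is tempered in each $\Sc_j$, and in that system
\begin{equation}\label{eq_dict}
D_p(n)=\Lambda_{j,k-j-p}(F_n)/\lambda_k(F_n).
\end{equation}
\end{lemma}
\proof
The identity follows from the definition with $R=n$. In particular,
$D_0=c_j>0$. The letters $w_{n-1}$ and $w_n$ are represented by the
pull-backs of $f_n^*\omega_{X_{n-1}}$ and $\omega_{X_n}$ under the same
dominant map. So Lemma \ref{lemma_rkt} with $q=1$ gives
$$(w_{n-1}\Gamma)\leq4^{k-1}\lambda_1(f_n)(w_n\Gamma)
\quad\mbox{and}\quad
(w_n\Gamma)\leq4^{k-1}\frac{\lambda_{k-1}(f_n)}{\lambda_k(f_n)}
(w_{n-1}\Gamma).$$
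By \eqref{eq_KT}, we can take $K_{n-1}=(4\lambda_1(f_n))^k$.
\endproof

For the iterates of a single map, we will use the following result. It
is trivial when $k=1$.

\begin{theorem}[{Hu \cite[Theorem 1.1]{Hu}}]\label{th_Hu}
Let $\mu_{r+1}=\cdots=\mu_s$ be a maximal block of equal multipliers of
$f$. Then for $r\leq p\leq s$ and $n\geq1$
$$d_p(f)^n\lesssim\lambda_p(f^n)\lesssim n^{2(p-r)(s-p)}d_p(f)^n.$$
\end{theorem}

\begin{lemma}\label{lemma_split}
If $f_n=f$ for all $n$, then $(w_n)$ is split in $\Sc_0$.
\end{lemma}
\proof
For $a\leq b$, we have
$(w_a^{k-p}w_b^p)=d_k(f)^{-b}\lambda_{k-p}(f^{b-a})$. So the sequence
is regular, with exponents $\chi_p=-\log\mu_{k+1-p}$. If $p$ is a
break, then $\mu_{k-p}>\mu_{k-p+1}$, and Theorem \ref{th_Hu} gives
$\lambda_{k-p}(f^n)\asymp d_{k-p}(f)^n$. It follows that $G_p(n)$ and
$D_k(n)/D_p(n)$ are both comparable to $d_{k-p}(f)^{-n}$.
\endproof

We end the section with three examples. In the first two, $E$ is an
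elliptic curve. If a homomorphism $h$ between powers of $E$ is given by
an integer matrix, then $\lambda_j(h)$ is comparable to the sum of the
squares of its $j\times j$ minors.

\begin{example}\rm
The base need not receive the largest multipliers, even when $\pi$ is
far from invariant. Let $X:={\rm Hom}(\Z[\sqrt2,\sqrt3],E)\simeq E^4$
and $Y:={\rm Hom}(\Z[\sqrt2],E)\simeq E^2$, and let $\pi$ be the
restriction map. Let $f$ be induced by the multiplication by
$10+3\sqrt2+\sqrt3$. The map $(\pi,\pi\circ f)$ is finite, so $\pi$
does not factor through any invariant fibration with fibers of positive
dimension.

Let $a_1>a_2>a_3>a_4$ be the numbers $10\pm3\sqrt2\pm\sqrt3$. Then
$\mu_i=a_i^2$. In suitable real bases, the matrix of $\pi\circ f^n$ has
rows $(a_1^n,a_2^n,0,0)$ and $(0,0,a_3^n,a_4^n)$. So the base
multipliers are $\mu_1,\mu_3$, and the fiber multipliers are
$\mu_2,\mu_4$.
\end{example}

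\begin{example}\label{ex_sharp}\rm
Let $f$ act on $E^e$ by $aU$, where $a$ is a positive integer and $U$
is the upper triangular unipotent Jordan block. Let $\pi$ be the
projection onto the first $i$ coordinates. All multipliers are equal to
$a^2$. Consider the minor of $U^n$ formed by the first $i$ rows and the
last $i$ columns. It is a polynomial in $n$ of degree $i(e-i)$, by the
Jacobi--Trudi and hook-content formulas. Hence
$$\lambda_i(\pi\circ f^n)\gtrsim n^{2i(e-i)}a^{2in}.$$
Products of such examples, with distinct values of $a$, realize the
exponent $\kappa(I)$ of Theorem \ref{th_poly} for arbitrary
multiplicities $e_\mu$ and $i_\mu$.
\end{example}

\begin{example}\label{ex_temper}\rm
On $\P^1\times\P^1$, take $\pi(y,z):=y$ and $f_n(y,z):=(y,y^{b_n}z)$,
where $b_n:=\lfloor e^{\epsilon n}\rfloor$. Then
$\log\lambda_1(f_n)=\epsilon n+O(1)$. All the limits in Theorem
\ref{th_seq} exist, with $d'_j=d''_q=1$ and $d_1=e^\epsilon$. So the
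product formula fails, although $\pi$ is invariant.
\end{example}

\section{Proofs of the results}\label{section_proof}

We begin with Theorem \ref{th_seq}. Theorem \ref{th_main} is its
special case $f_n=f$, in which property (a) always holds.

\bigskip\noindent
{\bf Proof of Theorem \ref{th_seq}.}
Assume (a), and put $\mu_p:=d_p/d_{p-1}$. For the moment, we allow
general forms $\alpha_i$. By \eqref{eq_dict}, the sequence $(w_n)$ is
regular in $\Sc_0$, and its exponents are the numbers $-\log\mu_p$. By
Proposition \ref{prop_delete}, it is regular in every $\Sc_j$, and one
exponent $-\log\theta_j$ is deleted in passing from $\Sc_{j-1}$ to
$\Sc_j$.

Let $M_j$ be the family obtained by removing $\theta_1,\ldots,\theta_j$
from $\mu_1,\ldots,\mu_k$. For $1\leq q\leq k-j$, put
$$s_{j,q}(n):=\Lambda_{j,q}(F_n)/\Lambda_{j,q-1}(F_n).$$
By \eqref{eq_dict}, this is the inverse of the ratio $\sigma_{k-j+1-q}$
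of $\Sc_j$. So $s_{j,q}(n)^{1/n}$ converges to the $q$-th largest
element of $M_j$. We also have
\begin{equation}\label{eq_base}
\Lambda_{j,0}(F_n)=
\frac{c_j\lambda_k(F_n)}{s_{j,1}(n)\cdots s_{j,k-j}(n)}.
\end{equation}
Therefore
\begin{equation}\label{eq_rate}
\lim_{n\to\infty}\Lambda_{j,q}(F_n)^{1/n}
=\theta_1\cdots\theta_j\times
(\mbox{product of the $q$ largest elements of }M_j).
\end{equation}

Now take $\alpha_i=\pi^*\omega_Y$. Then \eqref{eq_rate} gives (b), where
$d'_j=\theta_1\cdots\theta_j$ and $d''_q$ is the product of the $q$
largest elements of $M_l$. Since the $\alpha_i$ are equal,
\eqref{eq_rhombus} gives
$\Lambda_{j-1,0}\Lambda_{j+1,0}\leq4\Lambda_{j,0}^2$. Hence
$\theta_1\geq\cdots\geq\theta_l$, and the three sequences of limits are
log-concave. The number $d'_jd''_{p-j}$ is thus the largest product of
$p$ multipliers of which $j$ are taken from $\theta_1,\ldots,\theta_l$
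and $p-j$ from $M_l$. Its maximum over $j$ is $\mu_1\cdots\mu_p=d_p$.

Conversely, assume (b). The identity
$$c_l\lambda_k(F_n)=\lambda_l(\pi\circ F_n)\lambda_{k-l}(F_n|\pi)$$
shows that $\lambda_k(F_n)$ has a rate. By \eqref{eq_dict}, the
sequence $(w_n)$ is regular in $\Sc_l$, and in each $\Sc_j$ the top
term $D_{k-j}=\lambda_j(\pi\circ F_n)/\lambda_k(F_n)$ has a rate.
Applying Proposition \ref{prop_converse} $l$ times, we find that
$(w_n)$ is regular in $\Sc_0$. This is (a).
\hfill$\square$

\begin{remark}\rm
Apart from Lemma \ref{lemma_semi}, the map $\pi$ enters only through
the form $\pi^*\omega_Y$. With degrees defined by the integrals
$\Lambda_{j,q}$, the product formula therefore holds for any smooth
closed semi-positive $(1,1)$-form of maximal rank $l$. This includes
transversely K\"ahler foliations with non-compact leaves.
\end{remark}

\noindent
{\bf Proof of Corollary \ref{cor_flag}.}
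Take $f_n=f$, $l=k$ and $\alpha_i:=\varphi_i^*\omega_{\P^1}$. The maps
$(\varphi_1,\ldots,\varphi_j)$ are dominant, so $c_j>0$. By Fubini's
theorem, $N_j(n)=\Lambda_{j,0}(f^n)$. We conclude by \eqref{eq_rate}
with $q=0$, since $\theta_1,\ldots,\theta_k$ is a permutation of the
multipliers.
\hfill$\square$

\bigskip\noindent
{\bf Proof of Corollary \ref{cor_random}.}
Birkhoff's theorem implies that $\log\lambda_1(f_n)=o(n)$ almost
surely. By \eqref{eq_KT} and \eqref{eq_sub}, the process
$\log\big(4^{p(k-p)}\lambda_p(F_n)\big)$ is non-negative, integrable
and sub-additive. So (a) holds almost surely, by Kingman's sub-additive
ergodic theorem. Neither event involves $\pi$, and Theorem \ref{th_seq}
applies on their intersection. The last assertion follows from Lemma
\ref{lemma_semi}.
\hfill$\square$

\bigskip

From now on, $f_n=f$ and $\alpha_i=\pi^*\omega_Y$. We write
$\Lambda_{j,q}$ for $\Lambda_{j,q}(f^n)$. We say that $s_{j,q}$ is a
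ratio {\it of level $j$ attached to $\mu$} if $s_{j,q}(n)^{1/n}\to\mu$,
and we list such ratios by increasing $q$. By Lemma \ref{lemma_split},
Proposition \ref{prop_split} applies at every step. It gives two rules
for passing from level $j-1$ to level $j$.
\begin{enumerate}
\item[(R1)] The ratios attached to a multiplier $\mu\neq\theta_j$ are
unchanged up to $\asymp$.
\item[(R2)] The ratios $t_1,t_2,\ldots$ attached to $\theta_j$ are
replaced with a list $t'_1,t'_2,\ldots$, shorter by one term, such that
$t_{h+1}\lesssim t'_h\lesssim t_h$.
\end{enumerate}

\noindent
{\bf Proof of Theorem \ref{th_break}.}
The mass of $S_n\wedge\pi^*\omega_Y^j$ is
$\Lambda_{j,p-j}/\Lambda_{0,p}$.

Let $0\leq i<j_p$. The family $M_i$ consists of the $k-p$ multipliers
smaller than $\mu_p$ and of $p-i\geq1$ others. So $k-p$ is a break in
$\Sc_i$. The deleted exponent $-\log\theta_{i+1}$ is smaller than
$\chi_{k-p}=-\log\mu_{p+1}$. By Proposition \ref{prop_delete}, the
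quantity
$$x_{k-p}=\Lambda_{i+1,p-i-1}/\Lambda_{i,p-i}$$
has a positive limit. Multiplying over $i<j$, we see that the mass has
a positive limit when $j\leq j_p$.

If $j>j_p$, then by \eqref{eq_rate} the limit of
$\Lambda_{j,p-j}^{1/n}$ is the product of a subfamily of $p$
multipliers containing $\theta_j<\mu_p$. This is smaller than $d_p(f)$,
so the mass tends to $0$.

Finally, let $j=j_p$. The first $p-j$ ratios of level $j$ are those
attached to multipliers at least equal to $\mu_p$. All later steps
delete smaller multipliers. By (R1),
$$\lambda_{p-j}(f^n|\pi)=s_{l,1}\cdots s_{l,p-j}
\asymp s_{j,1}\cdots s_{j,p-j}
=\frac{\Lambda_{j,p-j}}{\Lambda_{j,0}}
\asymp\frac{\lambda_p(f^n)}{\lambda_j(\pi\circ f^n)},$$
where the last comparison comes from the first part of the proof.
\hfill$\square$

\bigskip\noindent
{\bf Proof of Theorem \ref{th_poly}.}
Let $\mu=\mu_{r+1}=\cdots=\mu_{r+e}$ be a multiplier of multiplicity
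$e$. Consider a level at which it has been deleted $i$ times, and let
$t_1,\ldots,t_{e-i}$ be the ratios attached to it. By induction, (R1)
and (R2) give
$$s_{0,r+h+i}\lesssim t_h\lesssim s_{0,r+h}.$$
The ratios $s_{0,q}$ are non-increasing in $q$. So for
$0\leq h\leq e-i$,
$$\frac{\lambda_{r+e}(f^n)}{\lambda_{r+e-h}(f^n)}
\lesssim t_1\cdots t_h\lesssim
\frac{\lambda_{r+h}(f^n)}{\lambda_r(f^n)}.$$
Theorem \ref{th_Hu} then yields
\begin{equation}\label{eq_block}
n^{-2h(e-h)}\mu^{hn}\lesssim t_1\cdots t_h
\lesssim n^{2h(e-h)}\mu^{hn}.
\end{equation}

For the fibers, we have
$\lambda_q(f^n|\pi)=s_{l,1}\cdots s_{l,q}$. Apply \eqref{eq_block} at
level $l$, with $h$ the multiplicity of $\mu$ in $J$, and multiply over
all $\mu$. This gives the second estimate of the theorem.

For the base, apply \eqref{eq_block} at level $j$ with
$h=e_\mu-i_\mu$, so that $h(e_\mu-h)=i_\mu(e_\mu-i_\mu)$. The product
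over all $\mu$ estimates the denominator in \eqref{eq_base}. The
numerator is $c_j(\mu_1\cdots\mu_k)^n$, and the first estimate follows.
\hfill$\square$

\end{document}
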